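\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{fact}{Fact}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{Subspaces of $L_1$ without Quasi-greedy Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We construct uniformly convex subspaces of $L_1$ which have a Schauder basis but no quasi-greedy basis. We also determine how badly the greedy algorithm can perform for the best basis of a subspace of $L_p$, $1\le p<2$. The Lebesgue constants of all Schauder bases can be forced to grow at least like $m^\delta$ precisely when $\delta<1/p-1/2$. Some Markushevich basis always achieves $m^{o(1)}$, but no fixed subpolynomial rate can be guaranteed.
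\end{abstract}
\maketitle

\section{Introduction}

Throughout, scalars are real and $L_p=L_p[0,1]$. Subspaces of $L_p$ are closed and, unless the contrary is stated, infinite-dimensional. We use the following notions (see \cite{W} and \cite{AAT}).

\begin{definition}
A \emph{system} for a Banach space $X$ is a fundamental biorthogonal system $(x_n,x_n^*)_{n=1}^\infty$ in which both sequences are bounded. It is a \emph{Markushevich basis} if the $x_n^*$ separate points. Schauder bases are taken to be seminormalized, so they are systems. For finite $A$, put $P_Ax=\sum_{n\in A}x_n^*(x)x_n$. We write $\G_m(x)$ for any vector $P_Ax$ in which $A$ indexes $m$ coefficients of $x$ of largest modulus, ties being broken arbitrarily. Set
$$
\Gamma_m=\sup\{\|\G_l(x)\|:\|x\|\le1,\ l\le m\}.
$$
The system is \emph{quasi-greedy} if $\sup_m\Gamma_m<\infty$. Its $m$th \emph{Lebesgue constant} $\Lambda_m$ is the least number such that
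$$
\|x-\G_m(x)\|\le\Lambda_m\|x-y\|
$$
for all $x$, all choices of $\G_m(x)$, and all linear combinations $y$ of $m$ of the $x_n$.
\end{definition}

\begin{remark}
A system is quasi-greedy exactly when $\G_m(x)\to x$ for every $x$ \cite[Theorem~1]{W}. Clearly $\Gamma_m\le1+\max_{l\le m}\Lambda_l$.
\end{remark}

Wojtaszczyk \cite{W} found conditional quasi-greedy bases in $l_p$ for $1<p<\infty$, and Dilworth and Mitra \cite{DM} found one in $l_1$. These examples lead to the question of which Banach spaces with a basis have a quasi-greedy basis. The principal results on it are due to Dilworth, Kalton and Kutzarova \cite{DKK}. They showed that a complemented subspace of finite cotype with a symmetric basis is sufficient (see \cite{AADK} for extensions), and that $c_0$ is the only $\mathcal L_\infty$-space with a quasi-greedy basis. The first result covers every subspace of $l_1$ with a basis and, by \cite{KaP}, every subspace of $L_p$, $2\le p<\infty$, with a basis. The second uses Grothendieck's theorem. To our knowledge, no space with a basis which is reflexive, or has finite cotype, was known to lack a quasi-greedy basis.

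We show that $L_p$ contains uniformly convex spaces of this kind whenever $1\le p<2$, and we find the exact extent of the failure. Given $\delta<1/p-1/2$, we can arrange that \emph{every} Schauder basis satisfies $\Lambda_m\ge cm^\delta$ for all $m$. Thus the best basis of such a subspace is almost as poor as the trigonometric system of $L_p$, for which $\Lambda_m$ has order $m^{1/p-1/2}$ \cite{T}. This range of $\delta$ is optimal. For Markushevich bases the answer is different: every subspace of $L_p$ has one with $\Lambda_m=m^{o(1)}$, and this too is optimal.

Our examples are vector-valued sequence spaces of Orlicz type, placed in $L_p$ by independent random variables as in \cite{BD}. The Euclidean norm used on a coordinate depends on the share of the total mass which that coordinate carries. This feature comes from the spaces of Kalton and Peck \cite{KP}, and the use of incompatible Euclidean norms to exclude bases goes back to \cite{ZM}. We let the norms move so that a bounded operator must nearly commute, on average over disjoint vectors, with a large irreducible group. The positive results use the mixing technique of \cite{OP} and \cite{W}, together with the following known theorems.

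\begin{fact}
Let $X$ be a subspace of $L_p$, where $1\le p<2$.
\begin{itemize}
\item[1)] Either $X$ contains a complemented copy of $l_p$, or $X$ is isomorphic to a subspace of $L_r$ for some $r\in(p,2)$ {\rm(\cite{R})}.
\item[2)] If $X$ has a Schauder basis and contains a complemented copy of $l_p$, then it has an almost greedy Schauder basis {\rm(\cite{DKK})}. Such a basis has $\Lambda_m=O(\log m)$ {\rm(\cite{GHO})}.
\item[3)] If $p>1$, every Schauder basis of $X$ can be blocked into a finite-dimensional decomposition whose block sequences all satisfy
$$
c\Bigl(\sum\|y_k\|^2\Bigr)^{1/2}\le\Bigl\|\sum y_k\Bigr\|\le C\Bigl(\sum\|y_k\|^p\Bigr)^{1/p}
$$
{\rm(\cite[Theorem~2.1(a)]{OS}, applied to $X$ and $X^*$; the required tree estimates come from block bases of the Haar system)}.
\item[4)] If $p>1$, there is a $C$ such that, for each $n$, every finite-dimensional subspace of $X$ of sufficiently large dimension contains a $2$-isomorphic copy of $l_2^n$ which is $C$-complemented in $X$ {\rm(\cite{FT}, \cite{P1})}.
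\end{itemize}
\end{fact}

\section{Results}

The letters $c$ and $C$ denote positive constants which may change from line to line. We shall prove the following two theorems.

\begin{theorem}\label{thm:S}
Let $1\le p<2$.
\begin{itemize}
\item[(a)] For each $\delta<1/p-1/2$ there is a uniformly convex subspace $X$ of $L_p$ with a Schauder basis such that $X$ has no quasi-greedy system, and every Schauder basis of $X$ satisfies $\inf_m m^{-\delta}\Lambda_m>0$.
\item[(b)] Every subspace of $L_p$ with a Schauder basis has a Schauder basis satisfying $\Lambda_m=O(m^\delta)$ for some $\delta<1/p-1/2$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:M}
Let $1\le p<2$.
\begin{itemize}
\item[(a)] Let $\omega:\mathbb N\to[1,\infty)$ be nondecreasing, with $\omega(m)=m^{o(1)}$. There is a uniformly convex subspace $X$ of $L_p$ with a Schauder basis such that every system for $X$ satisfies $\sup_m\Gamma_m/\omega(m)=\infty$, and hence $\sup_m\Lambda_m/\omega(m)=\infty$.
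\item[(b)] Every subspace of $L_p$ has a Markushevich basis with $\Lambda_m=m^{o(1)}$.
\end{itemize}
\end{theorem}

We begin by constructing the spaces in the two parts (a). Since $L_p$ embeds isometrically in $L_1$ for $1<p<2$, we may assume here that $p>1$. Fix $\theta$ and $\eta>0$ with
$$
\tfrac12<\alpha:=\theta-\eta\qquad\text{and}\qquad\beta:=\theta+\eta<\tfrac1p .
$$
Fix also integers $S_0=1$ and $S_j\ge j^2S_{j-1}$ for $j\ge1$, and put
$$
\eta_j=\frac{\eta}{2\,j!},\quad \rho_j=\eta_jS_j,\quad \tau_j=2^{18}S_j,\quad k_j=S_j^2,\quad m_j=\lceil e^{\tau_j}\rceil .
$$
Then $\sum_{j\ge1}\eta_j\le\eta$, $\rho_j\ge j\rho_{j-1}$ and $\rho_j\ge\frac\eta2\sqrt{S_j}$. Consequently, as $j\to\infty$,
\begin{equation}\label{eq:par}
\sum_{l<j}\rho_l+\tau_j\sum_{l>j}\eta_l+\log(\tau_jk_j)=o(\rho_j),\qquad \rho_j\le\tau_j=o(k_j).
\end{equation}

Let $H_j$ be the Hilbert tensor product of $k_j$ copies of $\mathbb R^2$, indexed by $\mathbb Z/k_j\mathbb Z$. Consider four symmetric orthogonal operators on $H_j$. The first two are
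$$
\mathsf X=\begin{pmatrix}0&1\\1&0\end{pmatrix}\quad\text{and}\quad
\mathsf Z=\begin{pmatrix}1&0\\0&-1\end{pmatrix},
$$
acting on the factor with index $0$. The other two permute the factors by $a\mapsto-a$ and by $a\mapsto1-a$. Let $\mathcal U_j$ be the list of these four operators and their negatives. Let $\mathcal W_j$ consist of the $4^{k_j}$ operators $\bigotimes_aW_a$ with $W_a\in\{I,\mathsf X,\mathsf Z,\mathsf{XZ}\}$. We need two properties of these (real Pauli) matrices:
\begin{itemize}
\item[(W1)] They are mutually orthogonal for the Hilbert--Schmidt inner product, and each has squared Hilbert--Schmidt norm $2^{k_j}$.
\item[(W2)] Each is a product of at most $4k_j$ members of $\mathcal U_j$.
\end{itemize}
The first is checked factor by factor. For the second, the two permutations compose to the cyclic shift; so we act on the factor $0$, shift, and repeat $k_j$ times.

Let $U_1,\dots,U_{16}$ run twice through the list $\mathcal U_j$. Define positive operators $T_{j,s}$ on $H_j$, with period $\tau_j$ in $s\in\mathbb R$, as follows. For $0\le s\le\tau_j$, set
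$$
T_{j,s}=\exp\bigl(\eta_j(S_j-|s-2^aS_j|)\,U_a\bigr)\quad\text{if }|s-2^aS_j|<S_j,\ 1\le a\le16,
$$
and set $T_{j,s}=I$ outside these sixteen disjoint intervals. Then
\begin{equation}\label{eq:T}
\|T_{j,s}^{\pm1}\|\le e^{\rho_j},\qquad \|T_{j,s}T_{j,t}^{-1}\|=\|T_{j,t}^{-1}T_{j,s}\|\le e^{\eta_j|s-t|}.
\end{equation}
On $E_i=H_1\otimes\dots\otimes H_i$, with Euclidean norm $|\cdot|$, put $T_s=\bigotimes_{j\le i}T_{j,s}$ and
$$
|v|_s=e^{\theta s}|T_sv|,\qquad [f]_s=e^{(1-\theta)s}|T_s^{-1}f|.
$$
The norm dual to $|\cdot|_s$ is $e^{-s}[\,\cdot\,]_s$. For $u\ge0$, \eqref{eq:T} gives
\begin{equation}\label{eq:growth}
\begin{gathered}
e^{\alpha u}|v|_s\le|v|_{s+u}\le e^{\beta u}|v|_s,\\
e^{(1-\beta)u}[f]_s\le[f]_{s+u}\le e^{(1-\alpha)u}[f]_s .
\end{gathered}
\end{equation}

For integers $i\ge1$ and $s\ge0$, let $\xi_{i,s}$ be independent $\{0,1\}$-valued random variables with $\E\xi_{i,s}=e^{-s}$. Our space $X$ is the completion of the finitely supported sequences $x=(x(i))_{i=1}^\infty$, $x(i)\in E_i$, under
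$$
\|x\|=\biggl(\E\Bigl(\sum_{i,s}\xi_{i,s}|x(i)|_s^2\Bigr)^{p/2}\biggr)^{1/p}.
$$
This is finite by Lemma~\ref{lem:norm} below. The space $X$ is isometric to a subspace of $L_p(l_2)$ and hence, by means of Gaussian variables, to a subspace of $L_p$. In particular it is uniformly convex. The $E_i$ form a $1$-unconditional decomposition of $X$. By reflexivity they also form one of $X^*$, under the pairing $\langle f,x\rangle=\sum\langle f(i),x(i)\rangle$. Restriction to a set $B$ of coordinates is denoted by $\one_B$.

By a \emph{profile} on a finite set $I\subset\mathbb N$ we mean real numbers $(s_i)_{i\in I}$ with $\sum e^{-s_i}\le1$.

\begin{lemma}\label{lem:norm}
If $(s_i)$ is a profile on $I$, and $x\in X$ and $f\in X^*$ are supported in $I$, then
\begin{gather*}
c\sum_{i\in I}e^{-s_i}|x(i)|_{s_i}\le\|x\|\le C\max_{i\in I}|x(i)|_{s_i},\\
c\sum_{i\in I}e^{-s_i}[f(i)]_{s_i}\le\|f\|\le C\max_{i\in I}\,[f(i)]_{s_i}.
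\end{gather*}
\end{lemma}

\begin{proof}
Suppose that $|x(i)|_{s_i}\le1$ for all $i$. Since $2\alpha>1>p\beta$, \eqref{eq:growth} gives
\begin{align*}
\E\sum_i\sum_{s\le s_i}\xi_{i,s}|x(i)|_s^2&\le\sum_ie^{-s_i}\sum_{s\le s_i}e^{(1-2\alpha)(s_i-s)}\le C,\\
\E\sum_i\sum_{s>s_i}\xi_{i,s}|x(i)|_s^p&\le\sum_ie^{-s_i}\sum_{s>s_i}e^{(p\beta-1)(s-s_i)}\le C.
\end{align*}
As $p<2$, it follows that $\|x\|\le C$.

For the lower estimate let $t_i=\lceil s_i\rceil+1$, so that $\sum e^{-t_i}\le1/2$. For $i\in I$, consider the event that $\xi_{i,t_i}=1$ and $\xi_{l,t_l}=0$ for all other $l\in I$. These events are disjoint. The $i$th has probability at least $e^{-s_i-2}/2$, and on it the square function defining $\|x\|$ is at least $|x(i)|_{s_i}$. This proves the first line. The second follows from it by duality.
\end{proof}

Given finitely many increasing homeomorphisms $G_i:\mathbb R\to(0,\infty)$, there are unique $\lambda>0$ and $s_i$ with $\sum e^{-s_i}=1$ and $G_i(s_i)=\lambda$ for all $i$. We call $(s_i)$ the \emph{balanced profile} and $\lambda$ its \emph{level}. If $x$ is finitely supported and $G_i(s)=|x(i)|_s$ on its support, then the level is equivalent to $\|x\|$ by Lemma~\ref{lem:norm}. The same holds for functionals.

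We record two consequences of this and \eqref{eq:growth}. First, if $y_1,\dots,y_l\in X$ have disjoint finite supports, then
\begin{equation}\label{eq:lower}
\Bigl\|\sum_{n=1}^ly_n\Bigr\|\ge c\,l^\alpha\min_n\|y_n\|.
\end{equation}
Indeed, adding $\log l$ to their balanced profiles gives a profile on the union of the supports. Second, let $f\in X^*$ have balanced profile $(s_i)$, and let $\mu_f$ be the probability measure with masses $e^{-s_i}$. Then
\begin{equation}\label{eq:small}
\|\one_Bf\|\le C\mu_f(B)^{1-\beta}\|f\|,
\end{equation}
because the numbers $s_i+\log\mu_f(B)$ form a profile on $B\cap\operatorname{supp}f$.

Both negative results will be consequences of the following property of $X$.

\begin{proposition}
The following holds for all sufficiently large $j$. Let $f_1,\dots,f_{m_j}\in X^*$ be nonzero, with disjoint finite supports contained in $[j,\infty)$. Let $R$ be an operator on $X$, of rank at most $2^{k_j/2}$, such that
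$$
\|R^*f_n-f_n\|\le e^{-3\rho_j}\|f_n\|\qquad(1\le n\le m_j).
$$
Then $\|R\|\ge e^{\rho_j/2}$.
\end{proposition}

We postpone its proof until we have made these deductions.

\begin{proof}[Proof of Theorem~\ref{thm:M}(a)]
Since $\log\omega(m)=o(\log m)$, we can choose the $S_j$ so large that
\begin{equation}\label{eq:omega}
\log\omega(m_j^4)=o(\rho_j).
\end{equation}
Let $(x_n,x_n^*)$ be a system for $X$. The sequence $\{x_n^*\}$ is seminormalized and weak$^*$ null. Hence there are an infinite set $\mathbb M$ and disjoint finite sets $I_n$, $n\in\mathbb M$, with
\begin{equation}\label{eq:hump}
\lim_{n\in\mathbb M}\|x_n^*-\one_{I_n}x_n^*\|=0.
\end{equation}
Fix a large $j$, and let $A\subset\mathbb M$ have $m_j$ elements. Then $P_A$ has rank $m_j\le2^{k_j/2}$ and norm at most $Cm_j$, and $P_A^*x_n^*=x_n^*$ for $n\in A$. If $\min A$ is large enough, the Proposition therefore applies to $P_A$ and the functionals $\one_{I_n}x_n^*$, $n\in A$. Thus
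\begin{equation}\label{eq:PA}
\|P_A\|\ge e^{\rho_j/2}.
\end{equation}

Suppose that $\Gamma_m=O(\omega(m))$. We bound $\|P_A\|$ by the usual dyadic argument (compare \cite{DKK}). Let $\|x\|\le1$, $t>0$, $D=\{n:|x_n^*(x)|\ge t\}$ and $M=|D|$. Put $y=\sum_{n\in D}\operatorname{sgn}(x_n^*(x))x_n$. Summation by parts, in decreasing order of $|x_n^*(x)|$, gives $t\|y\|\le2\Gamma_M$. Every subsum of $y$ is a greedy approximant of $y$. So, by convexity,
\begin{equation}\label{eq:level}
t\,\Bigl\|\sum_{n\in D}c_nx_n\Bigr\|\le4\Gamma_M^2\max_n|c_n|
\end{equation}
for all scalars $c_n$. Since $X$ has cotype $2$, we get $t\sqrt M\le C\Gamma_M^2\le CM^{1/6}$, and so $M\le Ct^{-3}$. In particular $M\le m_j^4$ when $t\ge1/m_j$ and $j$ is large.

The terms of $P_Ax$ whose coefficients have modulus less than $1/m_j$ contribute at most $\sup\|x_n\|$. The others fall into $O(\log m_j)$ groups, in each of which the moduli lie in an interval $[t,2t)$ with $t\ge1/m_j$. By \eqref{eq:level}, \eqref{eq:omega} and \eqref{eq:par},
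$$
\|P_A\|\le C\omega(m_j^4)^2\log m_j=e^{o(\rho_j)}.
$$
This contradicts \eqref{eq:PA}.

Finally, Lemma~\ref{lem:norm} shows that on each $E_i$ the norm of $X$ is uniformly equivalent to $|\cdot|$. Hence orthonormal bases of $E_1,E_2,\dots$, listed in order, form a Schauder basis of $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:S}(a)]
Choose $\theta$ and $\eta$ so that $\alpha-1/2>\delta$, and take $S_j=(j!)^2$. Condition \eqref{eq:omega} is automatic for $\omega=1$. So $X$ has a Schauder basis but no quasi-greedy system.

Let $\{x_n\}$ be any Schauder basis of $X$, and let $0<\varepsilon<1/2$. We claim that, for all large $N$,
\begin{equation}\label{eq:claim}
\max_\pm\Bigl\|\sum_{n=1}^N\pm x_n^*\Bigr\|>N^{1/2-\varepsilon}.
\end{equation}
Suppose that this fails for some large $N$. We shall find many almost disjoint functionals among $x_1^*,\dots,x_N^*$, in the manner of \cite{KaP}. Let $j$ be least with $2^{k_j/2}\ge N$. Then $\log N\ge c((j-1)!)^4$, so $\tau_j=o(\log N)$. Thus $j$, $e^{\rho_j}$ and $m:=m_j$ are all $N^{o(1)}$.

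Choose a finite set $I$ such that $h_n=\one_Ix_n^*$ satisfies $\|h_n-x_n^*\|\le1/N$ for $n\le N$. Delete from $I$ any coordinate at which all the $h_n$ vanish. Let $(s_i)$ be the balanced profile, with level $\lambda$, of the functions
$$
G_i(s)=\Bigl(\sum_{n=1}^N[h_n(i)]_s^2\Bigr)^{1/2}\qquad(i\in I).
$$
By Lemma~\ref{lem:norm} and the Kahane--Khintchine inequality,
$$
N^{1/2-\varepsilon}\ge\E\Bigl\|\sum_n\pm h_n\Bigr\|\ge c\sum_ie^{-s_i}\,\E\Bigl[\sum_n\pm h_n(i)\Bigr]_{s_i}\ge c\lambda .
$$
Set $B_n=\{i\in I:[h_n(i)]_{s_i}>N^{-\varepsilon/2}\}$. Lemma~\ref{lem:norm} gives
$$
\|h_n-\one_{B_n}h_n\|\le CN^{-\varepsilon/2}.
$$
Moreover, each $i$ lies in at most $\lambda^2N^\varepsilon\le CN^{1-\varepsilon}$ of the sets $B_n$.

Choose $n_1,\dots,n_m$ independently and uniformly from $\{1,\dots,N\}$, and put $B'_a=\bigcup_{b\ne a}B_{n_b}$. Since $B_a'$ is independent of $n_a$, the sum
$$
\sum_{a=1}^m\Bigl(\mu_{h_{n_a}}(B_a')+\bigl|B_{n_a}\cap[1,j)\bigr|\Bigr)
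$$
has expectation at most $Cm(m+j)N^{-\varepsilon}$. Fix an outcome for which it is at most $N^{-\varepsilon/2}$. The functionals $f_a=\one_{B_{n_a}\setminus B_a'}h_{n_a}$ then have disjoint supports in $[j,\infty)$. By \eqref{eq:small},
$$
\|f_a-x_{n_a}^*\|\le CN^{-(1-\beta)\varepsilon/2}.
$$
Let $R=P_{\{1,\dots,N\}}$. Its norm is at most the basis constant, and $R^*$ fixes each $x_{n_a}^*$. Hence, for large $N$,
$$
\|R^*f_a-f_a\|\le CN^{-(1-\beta)\varepsilon/2}\le e^{-3\rho_j}\|f_a\|.
$$
By the Proposition, the basis constant is at least $e^{\rho_j/2}$. This is false for large $N$, and \eqref{eq:claim} is proved.

Next take $\mathbb M$ and $I_n$ as in \eqref{eq:hump}. Since $x_n^*(\one_{I_n}x_n)\to1$, we may assume that $\|\one_{I_n}x_n\|\ge c$ on $\mathbb M$. For finite $B\subset\mathbb M$ and independent random signs $\epsilon_n$,
$$
\sum_{n\in B}\one_{I_n}x_n=\E\Bigl(\sum_{n\in B}\epsilon_n\one_{I_n}\Bigr)\Bigl(\sum_{n\in B}\epsilon_nx_n\Bigr).
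$$
So \eqref{eq:lower} gives
\begin{equation}\label{eq:far}
\max_\pm\Bigl\|\sum_{n\in B}\pm x_n\Bigr\|\ge c|B|^\alpha .
\end{equation}

It remains to combine \eqref{eq:claim} and \eqref{eq:far} (compare \cite{AAB}). By \eqref{eq:claim} there is a finite linear combination $x$ of the basis vectors with $\|x\|\le1$ and $\sum_{n\le N}|x_n^*(x)|\ge N^{1/2-\varepsilon}$. For some $l\le N$, the $l$th largest modulus $t$ of a coefficient of $x$ satisfies
$$
t\ge\frac{N^{1/2-\varepsilon}}{l(1+\log N)}.
$$
By \eqref{eq:far} there is a signed sum $z$ of $l$ basis vectors, none occurring in $x$, with $\|z\|\ge cl^\alpha$. Let $w$ be a combination of $N-l$ further basis vectors whose coefficients exceed the moduli of those of $x$. Then $w+\G_l(x)$ is an $N$th greedy approximant of both $x+w$ and $x+w+tz$. Each of these two vectors is within distance $1$ of a combination of $N$ basis vectors. Hence $x-\G_l(x)$ and $x-\G_l(x)+tz$ have norm at most $\Lambda_N$, and
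$$
2\Lambda_N\ge t\|z\|\ge\frac{cN^{\alpha-1/2-\varepsilon}}{1+\log N}.
$$
Take $\varepsilon<\alpha-1/2-\delta$. As $\Lambda_N\ge1$ for every $N$, the result follows.
\end{proof}

\begin{proof}[Proof of the Proposition]
We drop the subscript $j$ from $S_j$, $\rho_j$, $\tau_j$, $k_j$ and $m_j$. All terms $o(\rho)$ below refer to $j\to\infty$ and are independent of $R$ and of the $f_n$. Suppose that $\|R\|<e^{\rho/2}$.

First we note a property of the operators $T_{j,s}$. Given integers $t,t'$ and $U\in\mathcal U_j$, there are an integer $u\in[0,\tau)$ and a number $\rho'\ge0$ such that
\begin{equation}\label{eq:shift}
T_{j,t+u}=e^{\rho U}\quad\text{and}\quad T_{j,t'+u}=e^{\rho'U}.
\end{equation}
To see this, call $a\in\{1,\dots,16\}$ \emph{bad} if, modulo $\tau$, the number $2^aS+t'-t$ is at distance less than $S$ from $2^bS$ for some $b\in\{1,\dots,16\}$ other than $a$. Suppose that $a$ and $a'$ are bad, with corresponding indices $b$ and $b'$. The even integer $2^b+2^{a'}-2^a-2^{b'}$ has modulus less than $2^{17}$ and is at distance less than $2$ from a multiple of $2^{18}$. So it vanishes, and since $a\ne b$ this forces $a=a'$. Hence there is an index $a$ with $U_a=U$ which is not bad. Choosing $u\equiv2^aS-t\pmod\tau$ gives \eqref{eq:shift}.

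For $i\ge j$, let $T_s^\circ$ be obtained from $T_s$ on $E_i$ by replacing the factor $T_{j,s}$ with the identity. Define $|\cdot|_s^\circ$ and $[\,\cdot\,]_s^\circ$ from $T_s^\circ$ as before. These norms satisfy \eqref{eq:growth}, and they are within a factor $e^\rho$ of the original ones. We let operators on $H_j$ act on the $j$th factor of each $E_i$, $i\ge j$. A contraction on $H_j$ is then a contraction for all the new norms. Use the first estimate in \eqref{eq:T} for the factors $l<j$, and the second for $l>j$. By \eqref{eq:par} we obtain, for $0\le u\le\tau$,
\begin{equation}\label{eq:frozen}
|v|^\circ_{s+u}\le e^{\theta u+o(\rho)}|v|_s^\circ,\qquad [f]^\circ_{s+u}\le e^{(1-\theta)u+o(\rho)}[f]_s^\circ .
\end{equation}

On the support $I_n$ of $f_n$, take the balanced profile $(s_i)$ of the functions $[f_n(i)]_s^\circ$, and rescale $f_n$ so that the level is $1$. Choose $v_n\in X$, supported on $I_n$, with
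$$
|v_n(i)|_{s_i}^\circ=1\quad\text{and}\quad\langle f_n(i),v_n(i)\rangle=e^{-s_i}.
$$
Then $\langle f_n,v_n\rangle=1$. For every operator $A$ on $H_j$, Lemma~\ref{lem:norm} gives
\begin{equation}\label{eq:crude}
\|Af_n\|\le Ce^\rho\|A\|,\qquad\|Av_n\|\le Ce^\rho\|A\|.
\end{equation}
Define a bilinear form on the operators on $H_j$ by
$$
\Phi(A,B)=\frac1m\sum_{n=1}^m\langle Af_n,RBv_n\rangle .
$$
By \eqref{eq:crude} and the hypothesis, $\Phi(I,I)\ge1-Ce^{-\rho}\ge1/2$.

Fix $U\in\mathcal U_j$, and let $Q_\pm=(I\pm U)/2$. We claim that, for all contractions $A$ and $B$,
\begin{equation}\label{eq:off}
|\Phi(Q_+A,Q_-B)|\le e^{-\rho/2+o(\rho)}.
\end{equation}
Partition $\bigcup I_n$ into the sets $J_t=\{i:\lceil s_i\rceil\equiv t\pmod\tau\}$, $0\le t<\tau$. Fix $t$ and $t'$, take $u$ from \eqref{eq:shift}, and put
$$
w_n=\one_{J_t}Q_-Bv_n,\qquad g_n=\one_{J_{t'}}Q_+Af_n .
$$
Let $D\subset\{1,\dots,m\}$ have $\lfloor e^u\rfloor$ elements. The numbers $r_i=\lceil s_i\rceil+u$ form a profile on $\bigcup_{n\in D}I_n$, and $u\le r_i-s_i\le u+1\le\tau$. For $i\in J_t$, the operator $T_{j,r_i}$ multiplies the range of $Q_-$ by $e^{-\rho}$. For $i\in J_{t'}$, the operator $T_{j,r_i}^{-1}$ multiplies the range of $Q_+$ by $e^{-\rho'}\le1$. Thus \eqref{eq:frozen} gives
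$$
|w_n(i)|_{r_i}\le e^{\theta u-\rho+o(\rho)},\qquad[g_n(i)]_{r_i}\le e^{(1-\theta)u+o(\rho)}.
$$
With independent random signs $\epsilon_n$, Lemma~\ref{lem:norm} now yields
$$
\Bigl|\sum_{n\in D}\langle g_n,Rw_n\rangle\Bigr|
=\Bigl|\E\Bigl\langle\sum_{n\in D}\epsilon_ng_n,R\sum_{n\in D}\epsilon_nw_n\Bigr\rangle\Bigr|
\le\|R\|e^{u-\rho+o(\rho)}.
$$
Dividing by $|D|\ge e^u/2$ and averaging over all such $D$, we get
$$
\Bigl|\frac1m\sum_{n=1}^m\langle g_n,Rw_n\rangle\Bigr|\le e^{-\rho/2+o(\rho)}.
$$
There are $\tau^2=e^{o(\rho)}$ pairs $(t,t')$, and summing over them proves \eqref{eq:off}.

Since $-U\in\mathcal U_j$, \eqref{eq:off} also holds with $Q_+$ and $Q_-$ interchanged. Now
$$
\Phi(A,B)-\Phi(UA,UB)=2\Phi(Q_+A,Q_-B)+2\Phi(Q_-A,Q_+B).
$$
Applying this at most $4k$ times, we conclude from (W2) and \eqref{eq:par} that
\begin{equation}\label{eq:orbit}
\Phi(W,W)\ge\tfrac12-16k\,e^{-\rho/2+o(\rho)}\ge\tfrac14\qquad(W\in\mathcal W_j).
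\end{equation}

Finally we use the rank. By means of an Auerbach basis of its range, write $R$ as a sum of at most $2^{k/2}$ operators $x\mapsto y^*(x)y$ with $\|y\|=1$ and $\|y^*\|\le\|R\|$. By \eqref{eq:crude}, the linear functional $A\mapsto\langle Af_n,y\rangle$ has norm at most $Ce^\rho$ for the operator norm, and so also for the Hilbert--Schmidt norm. By (W1) and Bessel's inequality,
$$
4^{-k}\sum_{W\in\mathcal W_j}|\langle Wf_n,y\rangle|^2\le Ce^{2\rho}2^{-k}.
$$
The same estimate, multiplied by $\|R\|^2$, holds for $y^*(Wv_n)$. The Cauchy--Schwarz inequality gives
$$
4^{-k}\sum_{W\in\mathcal W_j}|\Phi(W,W)|\le C\|R\|e^{2\rho}2^{-k/2}.
$$
Since $\rho=o(k)$, this contradicts \eqref{eq:orbit} for large $j$.
\end{proof}

We turn to the two parts (b), and the notation of the construction is no longer in force. A sequence $\{u_n\}$ has an \emph{upper $l_a$-estimate} if $\|\sum c_nu_n\|\le C\|(c_n)\|_a$ for all finitely supported $(c_n)$. We say that it has \emph{exponent} $\gamma\in[0,1]$ if it is bounded and has an upper $l_a$-estimate whenever $1\le a<1/\gamma$. This is so if
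\begin{equation}\label{eq:exp}
\sup_{|A|\le m}\max_\pm\Bigl\|\sum_{n\in A}\pm u_n\Bigr\|\le m^{\gamma+o(1)},
\end{equation}
as one sees by cutting the decreasing rearrangement of $(|c_n|)$ into dyadic blocks. The next lemma is of a standard type (see \cite{W}, \cite{AAB}).

\begin{lemma}\label{lem:leb}
Let $(x_n,x_n^*)$ be a system in which $\{x_n\}$ has exponent $\gamma$ and $\{x_n^*\}$ has exponent $\gamma^*$, where $\gamma+\gamma^*\ge1$. Then $\Lambda_m\le m^{\gamma+\gamma^*-1+o(1)}$.
\end{lemma}

\begin{proof}
Suppose that the two sequences have upper $l_a$- and $l_b$-estimates, with $\kappa=1/a+1/b-1\ge0$. By duality and H\"older's inequality, any $2m$ coefficients of a vector $z$ have $l_a$-norm at most $Cm^\kappa\|z\|$. Let $\G_m(x)=P_Ax$, let $y=P_By$ with $|B|=m$, and put $z=x-y$. Then
$$
x-P_Ax=z-P_{A\cup B}z+P_{B\setminus A}x .
$$
The $l_a$-norm of the coefficients of $x$ on $B\setminus A$ is at most that on $A\setminus B$, where $x$ and $z$ have the same coefficients. Hence $\Lambda_m\le Cm^\kappa$. Now let $1/a\to\gamma$ and $1/b\to\gamma^*$.
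\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:S}(b)]
By parts 1) and 2) of the Fact, we may assume that our space $X$ is a subspace of $L_r$, where $p<r<2$. Block a normalized basis of $X$ into a decomposition $\{F_k\}$ satisfying the lower $2$- and upper $r$-estimates of part 3). These survive further blocking. By part 4) we may therefore arrange inductively that $F_k=F_k'\oplus Y_k$, with uniformly bounded projections, where $Y_k$ is $2$-isomorphic to $l_2^{n_k}$ and
$$
n_1=0,\qquad n_{k+1}-n_k=\sum_{l=1}^{\dim F_k}(2^l-1).
$$
The spaces $G_k=F_k'\oplus Y_{k+1}$ form a finite-dimensional decomposition of $X$. Sums of vectors $y_k\in G_k$ again satisfy lower $2$- and upper $r$-estimates. Moreover, $G_k$ is uniformly isomorphic to $F_k\oplus_2l_2^{n_{k+1}-n_k}$.

Let $z_1,z_2,\dots$ be the basis vectors spanning $F_k$. Decompose the last space into the Euclidean spaces $[z_l]\oplus_2l_2^{2^l-1}$. In the $l$th of these choose an orthonormal basis whose members all have $z_l$-coordinate $2^{-l/2}$. Listed in order, these vectors form a basis $\{b_i\}$ whose basis constant is bounded independently of $k$. For $1\le a<2$, H\"older's inequality gives
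$$
\Bigl\|\sum c_ib_i\Bigr\|\le\|(c_i)\|_2+\sum_l2^{-l/2}2^{l(1-1/a)}\|(c_i)\|_a\le C_a\|(c_i)\|_a .
$$
The coefficient functionals have the same form, with $z_l^*$ in place of $z_l$, and so satisfy the same estimate.

Transfer these bases to the $G_k$ and concatenate them. We obtain a Schauder basis of $X$ with exponent $1/r$ whose coefficient functionals have exponent $1/2$. By Lemma~\ref{lem:leb}, $\Lambda_m\le m^{1/r-1/2+o(1)}$.
\end{proof}

For Markushevich bases it is enough to find one well-behaved pair of sequences, which need not span the space. For $0<\gamma\le1$, call $\{u_k\}\subset X$ and $\{f_k\}\subset X^*$ a \emph{$\gamma$-pair} if they have exponents $\gamma$ and $1-\gamma$ respectively, $f_k(u_k)=1$, and $|f_k(u_l)|\le1/4$ for $k\ne l$.

\begin{lemma}\label{lem:mix}
A separable space with a $\gamma$-pair has a Markushevich basis $(b_n,b_n^*)$ in which $\{b_n\}$ has exponent $\gamma$ and $\{b_n^*\}$ has exponent $1-\gamma$.
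\end{lemma}

\begin{proof}
We adapt the method of \cite{OP}. Given a finite biorthogonal system, with associated projection $Q$, we can extend it in two ways.

First, $Q$ and $Q^*$ have finite rank, so there are arbitrarily large $k\ne l$ for which $Q(u_k-u_l)$ and $Q^*(f_k-f_l)$ are as small as we wish. Since $(f_k-f_l)(u_k-u_l)\ge3/2$, we can adjoin
$$
y=(I-Q)(u_k-u_l),\qquad y^*=t(I-Q^*)(f_k-f_l)
$$
with a suitable $t\in(0,1]$. If no index is used twice and the errors are summable, then all the vectors $y$ so adjoined have exponent $\gamma$, and the functionals $y^*$ have exponent $1-\gamma$.

Second, as in Markushevich's construction, we can adjoin a pair $(z,z^*)$ which brings a prescribed vector, or a prescribed functional, into the span. Here we have no control of the norms.

Using a dense sequence of vectors and a total sequence of functionals alternately, we obtain a fundamental and total biorthogonal system arranged in groups. The $l$th group consists of one pair $(z_l,z_l^*)$ followed by $2^{n_l}-1$ pairs $(y,y^*)$. We take the $n_l$ strictly increasing, with $n_l\ge2^l(\|z_l\|+\|z_l^*\|)$.

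Partition $\mathbb N$ into intervals $D_l$ of length $2^{n_l}$. Index the pairs $(y,y^*)$ of the $l$th group by the dyadic subintervals $J$ of $D_l$ of length $2^{s(J)}\ge2$. Let $h_J$ be the Haar function equal to $\pm1$ on $J$. Put $\lambda_s=s^{-2}2^{-(1-\gamma)s}$ and $\lambda_s^*=s^22^{-\gamma s}$. For $n\in D_l$, set
\begin{align*}
b_n&=\lambda_{n_l}z_l+\sum_J\lambda_{s(J)}h_J(n)y_J,\\
b_n^*&=\lambda^*_{n_l}z_l^*+\sum_J\lambda^*_{s(J)}h_J(n)y_J^* .
\end{align*}
Since $\lambda_s\lambda_s^*=2^{-s}$, the orthogonality of the Haar matrix shows that $(b_n,b_n^*)$ is biorthogonal and has the same spans as before.

For fixed $s$, the map $(c_n)\mapsto(\sum_nc_nh_J(n))_{s(J)=s}$ has norm at most $2^{s(1-1/a)}$ on $l_a$. Hence, if $a=1$ or $1\le a<1/\gamma$,
$$
\Bigl\|\sum c_nb_n\Bigr\|\le\Bigl(C\sum_ss^{-2}+\sum_ln_l^{-2}\|z_l\|\Bigr)\|(c_n)\|_a .
$$
Similarly, if $a\ge1$ and $\kappa=1/a-(1-\gamma)>0$,
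$$
\Bigl\|\sum c_nb_n^*\Bigr\|\le\Bigl(C\sum_ss^22^{-\kappa s}+\sum_ln_l^32^{-\kappa n_l}\Bigr)\|(c_n)\|_a .
$$
All these series converge.
\end{proof}

\begin{lemma}\label{lem:pair}
Every subspace $X$ of $L_r$, $1<r<2$, has a $\gamma$-pair for some $\gamma\in[1/2,1/r]$.
\end{lemma}

\begin{proof}
Let $1/r+1/q=1$, and fix a free ultrafilter $\mathcal V$ on $\mathbb N$. For a separable reflexive space $Y$, let $\mathcal N(Y)$ be the space of bounded sequences $v=(v_n)$ in $Y$ which are weakly null along $\mathcal V$. On it define the seminorms
$$
\nu_m(v)=\lim_{n_1,\mathcal V}\cdots\lim_{n_m,\mathcal V}\|v_{n_1}+\dots+v_{n_m}\|.
$$
Each $v\in\mathcal N(Y)$ has a weakly null subsequence whose spreading model is given by such iterated limits, and that model is $1$-suppression unconditional (see \cite{BL}). One subsequence can serve for finitely many $v$. In particular $\nu_m(v)$ is nondecreasing in $m$, and inserting signs changes it by a factor of at most $2$. Since $L_r$ has type $r$ and cotype $2$,
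\begin{equation}\label{eq:type}
c\,m^{1/2}\nu_1\le\nu_m\le Cm^{1/r}\nu_1\quad\text{on }\mathcal N(L_r).
\end{equation}

Let $\psi(m)=\sup\{\nu_m(v):v\in\mathcal N(X),\ \nu_1(v)\le1\}$. Grouping the subsequence just mentioned into successive sums of $m$ terms, we see that
\begin{equation}\label{eq:sub}
\nu_{lm}\le\psi(l)\nu_m\quad\text{on }\mathcal N(X).
\end{equation}
Thus $\psi$ is submultiplicative. So $\psi(2^N)=2^{\gamma N}d_N$, where $1\le d_N=2^{o(N)}$ and, by \eqref{eq:type}, $1/2\le\gamma\le1/r$. There are a constant $C$ and infinitely many $N$ such that $d_l\le Cd_N$ for all $l\le N$. Indeed, we take every $N$ if $(d_N)$ is bounded, and the successive record values otherwise.

Fix such an $N$; the constants below do not depend on it. Let $m$ range over $1,2,4,\dots,2^N$. By \eqref{eq:sub}, the seminorm $\nu=\nu_{2^N}/\psi(2^N)$ satisfies $\nu\le Cm^{-\gamma}\nu_m$ on $\mathcal N(X)$. Choose $u\in\mathcal N(X)$ with $\nu_1(u)\le2$ and $\nu(u)=1$. Choose a linear functional $\varphi$ on $\mathcal N(X)$ with $|\varphi|\le\nu$ and $\varphi(u)=1$. For each $m$, the Hahn--Banach theorem extends $\varphi$ to a functional $\varphi_m$ on $\mathcal N(L_r)$ with
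$$
|\varphi_m|\le Cm^{-\gamma}\nu_m\le Cm^{1/r-\gamma}\nu_1 .
$$
The dual of an ultrapower of $L_r$ is the ultrapower of $L_q$ \cite{H}. So $\varphi_m(v)=\lim_{\mathcal V}\int g_n^mv_n$ for some $g_n^m\in L_q$ with
\begin{equation}\label{eq:q}
\|g_n^m\|_q\le Cm^{1/r-\gamma}.
\end{equation}
After subtracting the weak limit, we have $g^m=(g_n^m)_n\in\mathcal N(L_q)$.

Let $h\ge0$ with $\|h\|_{q/(q-2)}\le1$, and put $\kappa^2=\lim_{\mathcal V}\int(g_n^m)^2h$. The sequence $g^m\sqrt h$ belongs to $\mathcal N(L_2)$, where $\nu_m(g^m\sqrt h)=\sqrt m\,\kappa$. Multiplication by $\sqrt h$ is a contraction from $L_2$ to $L_r$. Hence $\kappa^2=\varphi_m(g^mh)\le Cm^{1/2-\gamma}\kappa$. By homogeneity, for every $h\ge0$,
\begin{equation}\label{eq:var}
\lim_{n,\mathcal V}\int(g_n^m)^2h\le Cm^{1-2\gamma}\|h\|_{q/(q-2)} .
\end{equation}
We also have
\begin{equation}\label{eq:agree}
\lim_{n,\mathcal V}\|(g_n^m-g_n^1)|_X\|=0 .
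\end{equation}
To see this, choose unit vectors $y_n\in X$ norming these functionals, let $y$ be their weak limit along $\mathcal V$, and apply $\varphi_m-\varphi_1$ to $(y_n-y)\in\mathcal N(X)$.

We now diagonalize over $N$. For the $k$th admissible $N$, select a single index $n$ from a suitable member of $\mathcal V$. In doing so we test weak convergence and \eqref{eq:var} against the first $k$ elements of fixed countable dense sets. This gives a bounded weakly null sequence $u=(u_k)$ in $X$ and, for every power of two $m$, a weakly null sequence $g^m=(g_k^m)$ in $L_q$, defined for large $k$. These satisfy \eqref{eq:q}, \eqref{eq:var} and \eqref{eq:agree}, and the functionals $f_k=g_k^1|_X$ satisfy $f_k(u_k)\to1$.

Since $q>2$, for all real $s$ and $t$ we have
$$
|s+t|^q\le|s|^q+q|s|^{q-2}st+C\bigl(|s|^{q-2}t^2+|t|^q\bigr).
$$
Integrate this, use \eqref{eq:q} and \eqref{eq:var}, and take iterated limits. With $\nu_0=0$, we get
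$$
\nu_{l+1}(g^m)^q\le\nu_l(g^m)^q+Cm^{1-2\gamma}\nu_l(g^m)^{q-2}+Cm^{q/r-q\gamma}.
$$
Summing over $0\le l<m$, and using $1+q/r=q$, we obtain
$$
\nu_m(g^m)^q\le Cm^{2(1-\gamma)}\nu_m(g^m)^{q-2}+Cm^{q(1-\gamma)}.
$$
Hence $\nu_m(g^m)\le Cm^{1-\gamma}$. By \eqref{eq:agree}, $f=(f_k)$ satisfies $\nu_m(f)\le Cm^{1-\gamma}$. On the other hand, $\nu_m(u)\le C\psi(m)=m^{\gamma+o(1)}$.

Pass to a subsequence such that, whenever $|A|\le2^l$ and $\min A>l$,
$$
\Bigl\|\sum_{k\in A}\pm u_k\Bigr\|\le2\nu_{2^l}(u)+1,\qquad\Bigl\|\sum_{k\in A}\pm f_k\Bigr\|\le2\nu_{2^l}(f)+1 .
$$
The first $l$ terms contribute at most $Cl$, so \eqref{eq:exp} holds with $\gamma$ and $1-\gamma$ respectively. Finally, divide $f_k$ by $f_k(u_k)$. Since both sequences are weakly null, a further subsequence has $|f_k(u_l)|\le1/4$ for $k\ne l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:M}(b)]
A complemented copy of $l_p$ provides a $1/p$-pair. So, by part 1) of the Fact and Lemma~\ref{lem:pair}, every subspace of $L_p$ has a $\gamma$-pair for some $\gamma\in[1/2,1]$. Now apply Lemmas~\ref{lem:mix} and~\ref{lem:leb}.
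\end{proof}

\begin{remark}
The Kalton--Peck space $Z_2$ also has no quasi-greedy system. We use three results from \cite[Sections~5 and~6]{KP}. The space $Z_2$ is reflexive and isomorphic to its dual. It has no complemented copy of $l_2$. Each seminormalized basic sequence in it has a subsequence equivalent to the unit vector basis of $l_2$, or of an Orlicz space in which the sum of $m$ unit vectors has norm of order $\sqrt m\log m$.

A quasi-greedy system $(x_n,x_n^*)$ for $Z_2$ would be total, so both sequences would be weakly null. Pass to a subsequence along which each is of one of the two types. Let $\phi(m)$ and $\phi^*(m)$ be the norms of the sums of their first $m$ terms. Inequality \eqref{eq:level} is valid in any Banach space. It shows that, along the subsequence, the $l$th largest coefficient of a unit vector has modulus at most $C/\phi(l)$. Hence
$$
\phi^*(m)\le C\sum_{l\le m}\frac1{\phi(l)}\le\frac{Cm}{\phi(m)} .
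$$
So both subsequences are equivalent to the basis of $l_2$. Then $x\mapsto\sum x_n^*(x)x_n$, summed along the subsequence, is a bounded projection onto a copy of $l_2$, which is impossible.
\end{remark}

\begin{remark}
Theorem~\ref{thm:M}(b) does not extend to all separable spaces of cotype $2$. In Pisier's space \cite{P2} every projection of rank $m$ has norm at least $c\sqrt m$, and any system satisfies $\Lambda_m\ge\|P_A\|-1$ for $|A|=m$. We do not know whether it extends to all separable superreflexive spaces.
\end{remark}

\end{document}
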